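# Two-phase flows with bulk-surface interaction and unmatched densities: existence and uniqueness of weak solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Navier–Stokes–Cahn–Hilliard system with dynamic boundary conditions of Giorgini and Knopf for two fluids with different densities, when bulk and surface are in chemical equilibrium. We construct global weak solutions in two and three dimensions, for regular and for singular potentials. In two dimensions we prove uniqueness for regular potentials and all finite-energy data, and for logarithmic potentials whenever the initial phase field stays away from the pure phases. Viscosity, friction and mobilities may depend on the phase field, and the two potentials need not be proportional. For logarithmic potentials, every two-dimensional weak solution is strictly separated at positive times.

*Keywords:* two-phase flows, dynamic boundary conditions, unmatched densities, uniqueness, strict separation.

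*Mathematics Subject Classification:* 35A02, 35D30, 35Q35, 76D03, 76T06.

## 1 Introduction

Diffuse interface models describe a mixture of two fluids by a phase field that varies continuously across a thin layer. A standard model for incompressible fluids with different densities is due to Abels, Garcke and Grün [4]. With the classical boundary conditions it allows neither a variable contact angle nor an exchange of material with the wall. Giorgini and Knopf [10] therefore coupled it to a Cahn–Hilliard equation on the boundary and to a generalized Navier slip condition.

In their model the bulk and surface chemical potentials are related by $Lm_\Omega\partial_n\mu=\beta\theta-\mu$, with $L\in[0,\infty]$. We consider $L=0$, the case analyzed in [10]. With $\Gamma=\partial\Omega$, $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$, the system is

$$
\begin{aligned}
&\partial_t(\rho v)+\operatorname{div}(v\otimes\mathbf b)-\operatorname{div}(2\nu\mathbf Dv)+\nabla p=\mu\nabla\phi+\tfrac12\mathsf Rv,\quad\operatorname{div}v=0&&\text{in }Q,\\
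&\partial_t\phi+\operatorname{div}(\phi v)=\operatorname{div}(m_\Omega\nabla\mu),\quad\mu=-\Delta\phi+F'(\phi)&&\text{in }Q,\\
&\partial_t\psi+\operatorname{div}_\Gamma(\psi v)=\operatorname{div}_\Gamma(m_\Gamma\nabla_\Gamma\theta)-\beta m_\Omega\partial_n\mu&&\text{on }\Sigma,\\
&\theta=-\Delta_\Gamma\psi+G'(\psi)+\partial_n\phi,\quad v\cdot n=0,\quad\phi=\psi,\quad\mu=\beta\theta&&\text{on }\Sigma,\\
&[2\nu\mathbf Dv\,n+\gamma v]_\tau=[-\psi\nabla_\Gamma\theta+\tfrac12(\mathbf J\cdot n)v]_\tau&&\text{on }\Sigma.
\end{aligned}\tag{1.1}
$$

The density $\rho$, viscosity $\nu$, friction $\gamma$ and mobilities $m_\Omega,m_\Gamma$ are functions of the phase field, and

$$\mathbf J=-\rho'(\phi)m_\Omega\nabla\mu,\qquad\mathbf b=\rho v+\mathbf J,\qquad\mathsf R=-\rho''(\phi)m_\Omega\nabla\phi\cdot\nabla\mu .$$

The physical density is affine on $[-1,1]$. For singular potentials $|\phi|\le1$, so $\mathsf R=0$ and (1.1) is exactly the model of [10]. For regular potentials $\phi$ may leave $[-1,1]$, and the density must be continued as a positive function. The term $\frac12\mathsf Rv$, used for this purpose by Abels and Breit [2], then preserves the energy law.

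The following results are known.

- For $L=0$, *matched* densities and regular potentials, weak solutions exist for $d=2,3$ [10]. They are unique for $d=2$ if $\nu,m_\Omega,m_\Gamma$ are constant and $F=\beta G$ [10].
- Gal, Lv and Wu [7] proved existence for singular potentials. They allow unmatched densities when $L>0$, but need matched densities when $L=0$.
- More regular solutions have been constructed for related models in which the boundary velocity is surface divergence-free and is regularized by a Voigt term [15] or by surface viscosity [20]. For prescribed velocities, see [11].

Under the classical boundary conditions, two-dimensional weak solutions are unique for matched densities and constant mobility [12]. For unmatched densities, the results known to us concern strong solutions and weak–strong uniqueness [3, 9].

We remove the assumption of matched densities from both theorems of [10]. Theorem 3.2 gives existence for $L=0$. Theorem 3.3 gives uniqueness in two dimensions, with variable coefficients and unrelated regular potentials. Theorem 3.4 gives strict separation for Flory–Huggins potentials, and global uniqueness if $\|\phi_0\|_\infty<1$. For these potentials, uniqueness from data with $\|\phi_0\|_\infty=1$ remains open.

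The obstacle to existence is that the energy does not control $\mathbf J\cdot n$. We trade this term for $\partial_t\rho\,v$, which we define by fractional regularity in time. The uniform estimate is in the spirit of Young integration and the sewing lemma [21, 13]. Uniqueness rests on a weighted maximal regularity estimate, built on [6, 18], which gains half a derivative in the bulk. Separation follows from an induction on time scales, combined with the Trudinger–Moser argument familiar from [17, 8].

## 2 Reformulation of the model

Let $\lambda=dx+\beta^{-1}dS$, a measure on $\overline\Omega$. Let $H=L^2(\lambda)=L^2(\Omega)\times L^2(\Gamma)$, with inner product $(\cdot,\cdot)$, and

$$V=\{\zeta\in H^1(\Omega):\zeta|_\Gamma\in H^1(\Gamma)\}\subset H\subset V'.$$

Inside $(\cdot,\cdot)$ and $\|\cdot\|_H$, the symbol $\nabla$ means $\nabla_\Gamma$ on $\Gamma$. Put $m=m_\Omega$ in $\Omega$ and $m=\beta^{-1}m_\Gamma$ on $\Gamma$, and define

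$$
\begin{aligned}
&a(\phi,\eta)=\int_\Omega\nabla\phi\cdot\nabla\eta+\int_\Gamma\nabla_\Gamma\phi\cdot\nabla_\Gamma\eta,&&E(\phi)=\tfrac12a(\phi,\phi)+\int_\Omega F(\phi)+\int_\Gamma G(\phi),\\
&\langle B_\phi\mu,\zeta\rangle=(m(\phi)\nabla\mu,\nabla\zeta),&&\langle f(\phi,v),\zeta\rangle=(\phi v,\nabla\zeta),
\end{aligned}
$$

$$
\begin{aligned}
\mathfrak d_\phi(u,w)&=\int_\Omega2\nu(\phi)\mathbf Du:\mathbf Dw+\int_\Gamma\gamma(\phi)u\cdot w,\\
\mathfrak c(\mathbf b,u,w)&=\tfrac12\int_\Omega\big((\mathbf b\cdot\nabla)u\cdot w-(\mathbf b\cdot\nabla)w\cdot u\big).
\end{aligned}
$$

Since $\psi$ and $\beta\theta$ are the traces of $\phi$ and $\mu$, the Cahn–Hilliard part of (1.1) reads

$$\partial_t\phi+B_\phi\mu=f(\phi,v)\quad\text{in }V',\tag{2.1}$$

$$(\mu,\eta)=a(\phi,\eta)+\int_\Omega F'(\phi)\eta+\int_\Gamma G'(\phi)\eta\qquad(\eta\in V\cap L^\infty).\tag{2.2}$$

In particular, the $\lambda$-mean $\bar\phi$ of $\phi$ is conserved. For smooth solutions $\partial_t\rho+\operatorname{div}\mathbf b=\mathsf R$ and

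$$\int_\Omega\operatorname{div}(v\otimes\mathbf b)\cdot w=\mathfrak c(\mathbf b,v,w)+\tfrac12\int_\Omega(\operatorname{div}\mathbf b)\,v\cdot w+\tfrac12\int_\Gamma(\mathbf J\cdot n)v\cdot w .$$

The last integral cancels against the slip condition. For divergence-free $w$ tangent to $\Gamma$, the momentum equation therefore becomes

$$\int_\Omega\big(\partial_t(\rho v)-\tfrac12\partial_t\rho\,v\big)\cdot w+\mathfrak c(\mathbf b,v,w)+\mathfrak d_\phi(v,w)+(\phi w,\nabla\mu)=0.\tag{2.3}$$

## 3 Mathematical analysis: the case of unmatched densities

### 3.1 Notation and preliminaries

**Notation.**

(N1) $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. For $s\in\mathbb R$, $H^s=H^s(\Omega)$ is the space of restrictions from $\mathbb R^d$. We write $L^pX$ for $L^p(I;X)$ when the interval is clear, and $\lesssim$ for an inequality up to a constant.

(N2) $\mathbf H$ is the space of divergence-free $L^2$ fields tangent to $\Gamma$. We set $\mathbf V=\mathbf H\cap H^1$, $\mathbf Z=\mathbf H\cap H^2$ and $\|w\|_I=\|w\|_{L^\infty(I;L^2)}+\|w\|_{L^2(I;H^1)}$.

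(N3) $\delta_hu(t)=u(t+h)-u(t)$ and $[u]_s=\sup_{0<h<T}h^{-s}\|\delta_hu\|_{L^2(0,T-h;L^2)}$.

**Assumptions.**

(A1) $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded $C^3$ domain, and $T,\beta>0$.

(A2) The functions $\rho,\nu,\gamma,m_\Omega,m_\Gamma$ are continuous, bounded and uniformly positive on $\mathbb R$. The derivative $\rho'$ is continuous and bounded.

(A3) The potentials are of one of two types.

- *Regular:* $F,G\in C^2(\mathbb R)$ are bounded below, $|F''(s)|\lesssim1+|s|^{p-2}$ and $|G''(s)|\lesssim1+|s|^{q-2}$. Here $2\le p,q<\infty$, and $p<6$ if $d=3$.
- *Singular:* $F,G\in C[-1,1]\cap C^2(-1,1)$, $F''$ and $G''$ are bounded below, and $F'(s),G'(s)\to\pm\infty$ as $s\to\pm1$. We write $F=F_0+F_1$ with $F_0$ convex, $F_0(0)=F_0'(0)=0$ and $F_1\in C_c^2(\mathbb R)$, and likewise for $G$. Both are $+\infty$ outside $[-1,1]$.

(A4) $\nu$ is Lipschitz, $\gamma$ is locally Lipschitz, and $m_\Omega,m_\Gamma,\rho'\in W^{2,\infty}(\mathbb R)$. Regular potentials are $C^3$, with third derivatives of polynomial growth.

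(A5) The potentials are singular and $C^3$ on $(-1,1)$, $\rho$ is affine on $[-1,1]$, and for some $c,C>0$,

$$c\,|\log(1-|s|)|-C\le|F'(s)|\le C(1+|G'(s)|).$$

Any two Flory–Huggins potentials satisfy the conditions on $F,G$ in (A5).

**Preliminaries.**

(P1) Let $A$ be the operator on $H$ defined by the form $a+(\cdot,\cdot)$. Let $V_s$, $s\in\mathbb R$, be its Hilbert scale, with $\|u\|_{V_s}=\|A^{s/2}u\|_H$ and $V_1=V$. By [14, Theorem 3.3] and interpolation, $V_s\subset H^s\times H^s(\Gamma)$ for $0\le s\le3$.

(P2) Let $\mathbb H^s=H^s(0,T;L^2)$ and $0<\sigma<\frac12$. Then $\partial_t:\mathbb H^{1-\sigma}\to(\mathbb H^\sigma)'$ is bounded, and we denote the pairing by $\langle\cdot,\cdot\rangle_\sigma$. Multiplication by $1_{(0,t)}$ is bounded on $\mathbb H^\sigma$ and strongly continuous in $t$; see [16, Chapter 1]. A bound on $\|u\|_{L^2(Q)}+[u]_s$ gives a bound in $\mathbb H^{s'}$ for $s'<s$.

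(P3) By Korn's inequality, $\mathfrak d_\phi$ is uniformly coercive on $\mathbf V$. The Stokes operator with Navier boundary conditions has a domain $\mathcal D\subset\mathbf Z$ with $(\mathbf H,\mathcal D)_{1/2,2}=\mathbf V$ [1, Appendix A].

(P4) Let $d=2$. Then $\|w\|_I$ controls the norms of $L^{2/s}H^s$ for $0<s\le1$, of $L^4L^4$ and of $L^4H$. The algebra $\mathcal M=H^1\cap L^\infty$ acts by multiplication on $H^s$ for $|s|<1$, and hence, through traces, on $H^{1/6}(\Gamma)$. We set

$$X=H^{-1/3}\times H^{-5/6}(\Gamma),\qquad Y=H^{5/3}\subset V,\qquad|u|_t=t^{-1/8}\|u\|_{H^{1/2}}+t^{1/8}\|u\|_{H^{3/2}}.$$

Here $X\subset V'$ is the dual of $H^{1/3}\times H^{5/6}(\Gamma)$. Interpolation gives $\|u\|_{\mathcal M}\lesssim|u|_t$. Since $H^{2/3}\subset L^6$ and $L^{3/2}\subset H^{-1/3}$, an integration by parts in the bulk gives, for $v\in\mathbf V$,

$$\|f(\varphi,v)\|_X\lesssim\min\{\|\varphi\|_V,\|\varphi\|_{\mathcal M}\}\,\|v\|_{H^{2/3}}.\tag{3.1}$$

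### 3.2 Existence and uniqueness of weak solutions

We call $(v_0,\phi_0)\in\mathbf H\times V$ *admissible* if the potentials are regular, or if they are singular, $|\phi_0|\le1$ and $|\bar\phi_0|<1$.

**Definition 3.1.** A triple $(v,\phi,\mu)$ is a *weak solution* of (1.1) with admissible data $(v_0,\phi_0)$ if the following hold.

(i) $v\in C_w([0,T];\mathbf H)\cap L^2\mathbf V$, $\phi\in L^\infty V\cap H^1(0,T;V')$ and $\mu\in L^2V$. For some $\sigma\in(\frac14,\frac12)$, $v\in\mathbb H^\sigma$ and $\rho(\phi)\in\mathbb H^{1-\sigma}$. For singular potentials, $|\phi|<1$ a.e. in $Q$ and on $\Sigma$, $F'(\phi)\in L^1(Q)$ and $G'(\phi)\in L^1(\Sigma)$.

(ii) $v(0)=v_0$ and $\phi(0)=\phi_0$.

(iii) Equations (2.1) and (2.2) hold for a.e. $t$. For all $t$ and all $w\in\mathbf Z$,

$$\Big[\int_\Omega\rho v\cdot w\Big]_0^t-\tfrac12\langle\partial_t\rho,1_{(0,t)}v\cdot w\rangle_\sigma+\int_0^t\big(\mathfrak c(\mathbf b,v,w)+\mathfrak d_\phi(v,w)+(\phi w,\nabla\mu)\big)=0.\tag{3.2}$$

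(iv) For all $t$,

$$\Big[\tfrac12\int_\Omega\rho|v|^2+E(\phi)\Big]_0^t+\int_0^t\big(\mathfrak d_\phi(v,v)+\langle B_\phi\mu,\mu\rangle\big)\le0.\tag{3.3}$$

For constant $\rho$ the pairing in (3.2) vanishes, and we recover the formulation of [10].

**Theorem 3.2.** *Assume (A1)–(A3). For all admissible data, (1.1) has a weak solution with $[v]_{2/7}<\infty$.*

**Theorem 3.3.** *Assume (A1)–(A4), with $d=2$ and regular potentials. Then the weak solution is unique. It satisfies $v\in C([0,T];\mathbf H)$ and $\mu\in L^3(\tau,T;H^{5/3})$ for every $\tau>0$, and equality holds in (3.3).*

**Theorem 3.4.** *Assume (A1)–(A5), with $d=2$.*

(a) *Every weak solution satisfies $\sup_{[\tau,T]}\|\phi\|_\infty<1$ for every $\tau>0$. It has the regularity and the energy equality of Theorem 3.3.*

(b) *If $\|\phi_0\|_\infty<1$, then $\sup_{[0,T]}\|\phi\|_\infty<1$ and the weak solution is unique.*

(c) *Two weak solutions whose states $(v,\phi)$ agree at one positive time agree at all later times.*

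**Remark 3.5.** Theorem 3.2 requires no relation between $F$ and $G$. The existence theorem of [10] also allows Lipschitz domains and $p=6$, which we do not treat. Nor do we claim the Lipschitz dependence on the data that is proved there for matched densities.

### 3.3 Proofs

The auxiliary results on the Cahn–Hilliard subsystem are proved in Appendices A and B.

#### Proof of Theorem 3.2

In Steps 1–3 the potentials are regular.

**Step 1: Galerkin scheme.** Choose an orthonormal basis $(w_j)$ of $\mathbf H$ with $(w_j,w)_{H^2}=\ell_j^{-4}(w_j,w)_{L^2}$ for all $w\in\mathbf Z$. Let $\Pi_\ell$ project onto the span of those $w_j$ with $\ell_j\ge\ell$. The map $1-\Pi_\ell$ has norm at most $1$ on $\mathbf H$ and at most $\ell^2$ from $\mathbf Z$ to $\mathbf H$. By (P3), interpolation and Agmon's inequality, for $u\in\mathbf V$, $\ell\le1$ and $0\le s\le2$,

$$\|u-\Pi_\ell u\|_2\lesssim\ell\|u\|_{H^1},\quad\|\Pi_\ell u\|_{H^s}\lesssim\ell^{-s}\|u\|_2,\quad\|\Pi_\ell u\|_\infty\lesssim\ell^{-3/2}\|u\|_2.\tag{3.4}$$

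We seek $v_n$ in the span of $w_1,\dots,w_n$, and $\phi_n,\mu_n$ in the span of the first $n$ eigenfunctions of $A$, which contains the constants. We impose (2.1)–(2.3) for test functions in these spaces, with projected initial data.

After elimination of $\mu_n$ this is an ODE system with a positive definite mass matrix. Since $\mathfrak c(\mathbf b,v,v)=0$, its solutions satisfy (3.3) with equality. Peano's theorem thus gives $C^1$ solutions on $[0,T]$. Using also (2.1) and Lemma A.1, we get

$$\|v_n\|_{(0,T)}+\|\phi_n\|_{L^\infty V}+\|\partial_t\phi_n\|_{L^2V'}+\|\mu_n\|_{L^2V}+\|\mathbf b_n\|_{L^2(Q)}+[\rho(\phi_n)]_{3/4}\le C.\tag{3.5}$$

**Step 2: Time regularity of the velocity.** We drop the index $n$. Set

$$I_h(t)=\int_t^{t+h}\partial_s\rho(s)\,\big(v(s)-v(t)\big)\,ds,\qquad N(h)=\|I_h\|_{L^1(\Omega\times(0,T-h))}.$$

Then $I_{2h}(t)=I_h(t)+I_h(t+h)+\delta_h\rho(t+h)\,\delta_hv(t)$. Since $\frac34+\frac27=1+\frac1{28}$,

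$$\frac{N(2h)}{2h}\le\frac{N(h)}h+Ch^{1/28}[v]_{2/7}.$$

For the Galerkin solution $[v]_{2/7}$ is finite and $N(h)=o(h)$. Summing over dyadic scales gives $N(h)\lesssim h[v]_{2/7}$.

Integrate (2.3) over $(t,t+h)$ with $w=\Pi_\ell\delta_hv(t)$. This gives

$$\int_\Omega\rho(t+h)\,\delta_hv\cdot w=\tfrac12\int_\Omega\big(I_h-\delta_h\rho\,v(t)\big)\cdot w-\int_t^{t+h}\big(\mathfrak c(\mathbf b,v,w)+\mathfrak d_\phi(v,w)+(\phi w,\nabla\mu)\big).$$

By (3.4), the left side is at least $c\|\delta_hv\|_2^2-C\ell^2\|\delta_hv\|_{H^1}^2$. Moreover, $\|w\|_3\lesssim\ell^{-1/2}$ and $\|w\|_\infty+\|\nabla w\|_3\lesssim\ell^{-3/2}$. The last integrand is therefore bounded by $C\ell^{-3/2}((1+\|\mathbf b\|_2)\|v\|_{H^1}+\|\nabla\mu\|_H)$. Integrating in $t$ and using $H^1\subset L^6$, we obtain

$$\|\delta_hv\|_{L^2L^2}^2\lesssim\ell^2+h^{3/4}\ell^{-1/2}+h\ell^{-3/2}\big(1+[v]_{2/7}\big).$$

The choice $\ell=h^{2/7}$ yields $[v]_{2/7}^2\lesssim1+[v]_{2/7}$. Hence

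$$[v_n]_{2/7}\le C.\tag{3.6}$$

**Step 3: Passage to the limit.** Fix $\sigma\in(\frac14,\frac27)$. By (3.5), (3.6) and the compactness theorems of [19], a subsequence converges weakly in the spaces of (3.5), and

- $v_n\to v$ in $\mathbb H^\sigma$ and in $L^2H^s$ for $s<1$;
- $\phi_n\to\phi$ in $C([0,T];V_s)$ for $s<1$;
- $\rho(\phi_n)\rightharpoonup\rho(\phi)$ in $\mathbb H^{1-\sigma}$.

In particular $\phi_nv_n\to\phi v$ in $L^2H$, and (2.1), (2.2) hold in the limit. The discrete energy identity for $E$, lower semicontinuity and Lemma A.1(c) give

$$\limsup_n\int_0^T\langle B_{\phi_n}\mu_n,\mu_n\rangle\le E(\phi_0)-E(\phi(T))+\int_0^T(\phi v,\nabla\mu)=\int_0^T\langle B_\phi\mu,\mu\rangle.$$

Thus $\nabla\mu_n\to\nabla\mu$ in $L^2H$, and $\mathbf b_n\to\mathbf b$ in $L^2(Q)$.

For each $t$ and $w=w_j$, the pairing and the time integral in (3.2) now converge, and their limits are continuous in $t$. Hence $\int\rho(\phi_n(t))v_n(t)\cdot w_j$ converges as well. An element $u\in\mathbf H$ is determined by the numbers $\int\rho(\phi(t))u\cdot w_j$. It follows that $v_n(t)\rightharpoonup v(t)$ for every $t$, with $v\in C_w([0,T];\mathbf H)$. Density gives (3.2), and lower semicontinuity gives (3.3).

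**Step 4: Singular potentials.** Replace $F_0,G_0$ by their Moreau–Yosida approximations $F_{0,n}\uparrow F_0$ and $G_{0,n}\uparrow G_0$. These are $C^2$ with bounded second derivatives. Let $(v_n,\phi_n,\mu_n)$ now denote the corresponding weak solutions from Step 3.

The constants in Lemma A.1 and the initial energies are bounded uniformly in $n$, so (3.5) and (3.6) persist. By (A.2), $F_{0,n}'(\phi_n)$ and $G_{0,n}'(\phi_n)$ are bounded in $L^1$. Consequently,

$$\lim_{l\uparrow1}\limsup_n\,(\lambda\otimes dt)\{|\phi_n|>l\}=0 .$$

Let $\chi$ be nondecreasing and Lipschitz, equal to $0$ on $[-l,l]$ and to $\operatorname{sign}s$ for $|s|\ge l'=(1+l)/2$. Testing (2.2) with $\chi(\phi_n)$ gives

$$\int_{Q\cap\{|\phi_n|\ge l'\}}|F_{0,n}'(\phi_n)|+\int_{\Sigma\cap\{|\phi_n|\ge l'\}}|G_{0,n}'(\phi_n)|\le\iint_{\{|\phi_n|>l\}}(|\mu_n|+C)\,d\lambda\,dt .$$

The right side becomes small as $l\uparrow1$, uniformly for large $n$. So the limit satisfies $|\phi|<1$ a.e., and both nonlinearities converge in $L^1$ by Vitali's theorem. The rest of Step 3 applies, with Fatou's lemma for the potential energies. ∎

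#### Proof of Theorem 3.3

Steps 1–3 use only the equations, not (3.3), and may be started at any time. Let $I=(0,T')$ with $T'\le T_0$, where $T_0$ comes from Lemma B.3. We use the weights $\varpi=\min\{1,nt\}^{1/3}$ and the norms $\mathcal N_\varpi$ of that lemma. We write $\mathcal N$ for the norm with $\varpi\equiv1$, and $o(1)$ refers to $T'\to0$.

**Step 1: Regularity of the phase field.** Equation (2.2) reads $\mu=A\phi+g(\phi)$, where $g(\phi)=(F'(\phi)-\phi,\ \beta G'(\phi)-\phi)\in H$. The two components of $g(\phi)$ need not match on $\Gamma$, so we remove them by a lifting. For $\varphi_0\in V$ and $g\in L^\infty H$, put

$$\phi^*(t)=e^{-tA^2}\varphi_0-\int_0^tAe^{-sA^2}g(t-s)\,ds,\qquad\mu^*=A\phi^*+g .$$

Then $\partial_t\phi^*=-A\mu^*$ and

$$\mu^*(t)=e^{-tA^2}\big(A\varphi_0+g(t)\big)+\int_0^tA^2e^{-sA^2}\big(g(t)-g(t-s)\big)ds .$$

For $\kappa\in\{1,\frac53\}$, the spectral theorem gives

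$$
\begin{aligned}
\|\mu^*(t)\|_{V_\kappa}&\lesssim\|e^{-tA^2}\varphi_0\|_{V_{2+\kappa}}+t^{-\kappa/4}\|g(t)\|_H+\int_0^ts^{-1-\kappa/4}\|g(t)-g(t-s)\|_H\,ds,\\
|\phi^*(t)-e^{-tA^2}\varphi_0|_t&\lesssim t^{1/4}\sup_{s\le t}\|g(s)\|_H .
\end{aligned}\tag{3.7}
$$

It also shows that $e^{-tA^2}\varphi_0\in L^2V_3$, and that $t^{2/3}\|e^{-tA^2}\varphi_0\|_{V_{11/3}}$ is bounded and belongs to $L^2(dt/t)$.

Take $\varphi_0=\phi_0$ and $g=g(\phi)$. We have $V_{1/3}\subset L^3(\lambda)$ and $\|u\|_{V_{1/3}}^3\le\|u\|_H^2\|u\|_V$. By Lemma A.1(b),

$$\|\delta_sg\|_{L^3H}\lesssim\|\delta_s\phi\|_{L^3V_{1/3}}\lesssim s^{1/2}.\tag{3.8}$$

Since $\frac12>\frac5{12}$, (3.7) yields $\mu^*\in L^2V$ and $t^{1/3}\mu^*\in L^3V_{5/3}$. Note that $V_{5/3}\subset Y$ and $V_{-1/3}\subset X$ by Lemma B.2. The function $u=\phi-\phi^*$ satisfies $u(0)=0$, $Au=\mu-\mu^*$ and

$$\partial_tu+(B_\phi+1)Au=f(\phi,v)+\mu+(A-1-B_\phi)\mu^* .$$

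Here $\mu\in L^4H$, because $\mu\in L^\infty V'\cap L^2V$. By (3.1) and Lemma B.3 with $n=1$,

$$t^{1/3}\big(\|\partial_t\phi\|_X+\|\mu\|_Y\big)\in L^3(0,T_0).\tag{3.9}$$

As $T_0$ is independent of the starting time, we also have, for every $\tau>0$,

$$\partial_t\phi\in L^3(\tau,T;X),\qquad\mu\in L^3(\tau,T;Y),\qquad\phi\in L^\infty(\tau,T;H^{3/2}).\tag{3.10}$$

**Step 2: The difference of two phase fields.** Consider two solutions with the same data. A tilde denotes differences, such as $\tilde\phi=\phi_1-\phi_2$ and $\tilde g=g(\phi_1)-g(\phi_2)$. Put $w=v_1-v_2$ and $W=\|w\|_I$. We claim that, for small $T'$,

$$\mathcal N(\tilde\phi,\tilde\mu)\lesssim W.\tag{3.11}$$

Let $(\phi^*,\mu^*)$ be the lifting with $\varphi_0=0$ and $g=\tilde g$. Since $\|\tilde g\|_H\lesssim\|\tilde\phi\|_{V_{1/3}}\lesssim t^{1/6}$, estimates (3.7) and (3.8) show that $\mathcal N^*=\mathcal N(\phi^*,\mu^*)$ is finite. The growth conditions on $F'''$ and $G'''$ also give

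$$\|\tilde g\|_H\lesssim\|\tilde\phi\|_\infty,\qquad\|\delta_s\tilde g\|_H\lesssim\|\delta_s\tilde\phi\|_{V_{1/3}}+\|\tilde\phi\|_\infty\sum_i\|\delta_s\phi_i\|_{V_{1/3}}.$$

Interpolate $\|\delta_s\tilde\phi\|_{L^3V'}\le s\|\partial_t\tilde\phi\|_{L^3V'}$ with $\|\tilde\phi\|_{V_2}\le\|\tilde\mu\|_H+\|\tilde g\|_H$. This gives $\|\delta_s\tilde\phi\|_{L^3V_{1/3}}\lesssim s^{5/9}\mathcal N(\tilde\phi,\tilde\mu)$. By (3.7),

$$\mathcal N^*\lesssim(T')^{1/12}\mathcal N(\tilde\phi,\tilde\mu).\tag{3.12}$$

Now $u=\tilde\phi-\phi^*$ solves

$$\partial_tu+(B_{\phi_1}+1)Au=f(\phi_1,w)+f(\tilde\phi,v_2)+\tilde\mu-(B_{\phi_1}-B_{\phi_2})\mu_2+(A-1-B_{\phi_1})\mu^* .$$

By (3.9), $\varpi$ times the right side lies in $L^3X$ for every $n$. Hence $\mathcal N_\varpi=\mathcal N_\varpi(\tilde\phi,\tilde\mu)$ is finite. Using $\varpi\|\tilde\phi\|_{\mathcal M}\lesssim t^{1/3}\mathcal N_\varpi$, we obtain

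$$\|\varpi f(\tilde\phi,v_2)\|_{L^3X}+\|\varpi(B_{\phi_1}-B_{\phi_2})\mu_2\|_{L^3X}\lesssim\big(\|t^{1/3}v_2\|_{L^3H^{2/3}}+\|t^{1/3}\mu_2\|_{L^3Y}\big)\mathcal N_\varpi=o(1)\mathcal N_\varpi .$$

Furthermore, $\|\tilde\mu\|_{V_{-2}}\lesssim\|\tilde\phi\|_\infty$, so $\|\tilde\mu\|_X\le\varepsilon\|\tilde\mu\|_Y+C_\varepsilon\|\tilde\phi\|_\infty$ for every $\varepsilon>0$. Lemma B.3 therefore gives $\mathcal N_\varpi\le C(W+\mathcal N^*)+o(1)\mathcal N_\varpi$, uniformly in $n$. We absorb the last term, let $n\to\infty$, and use (3.12). This proves (3.11).

**Step 3: The momentum equation at positive times.** We work on compact subintervals of $(0,T]$. By (P4) and (3.10), difference quotients give $\partial_t\rho=\rho'(\phi)\partial_t\phi\in L^3H^{-1/3}$. Define

$$\mathcal B(u,z)=\tfrac12\langle\partial_t\rho,u\cdot z\rangle+\mathfrak c(\mathbf b,u,z),\qquad P=\|\partial_t\rho\|_{H^{-1/3}}+\|\mathbf b\|_6\in L^3 .$$

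Since $W^{1,6/5}\subset H^{1/3}$, both summands of $\mathcal B$ obey the bound

$$|\mathcal B(u,z)|\lesssim P\,\big(\|u\|_{H^1}\|z\|_3+\|u\|_3\|z\|_{H^1}\big).\tag{3.13}$$

Thus $\mathcal L(z)=-\mathcal B(v,z)-\mathfrak d_\phi(v,z)-(\phi z,\nabla\mu)$ is bounded on $\mathbb U=L^2H^1\cap L^6H^{1/3}$. Mollifying $\rho$ in time identifies the pairing in (3.2) with $\int\langle\partial_t\rho,v\cdot w\rangle\,dt$. So $\partial_t(\rho v)-\partial_t\rho\,v=\mathcal L$ on $\mathbb U\cap L^2\mathbf V$.

For $y\in L^2$, define $\mathcal P_\rho y\in\mathbf H$ by $\int\rho\,\mathcal P_\rho y\cdot z=\int y\cdot z$ for all $z\in\mathbf H$. Then $\rho\mathcal P_\rho y-y$ is a gradient, so

$$\rho\operatorname{curl}\mathcal P_\rho y=\operatorname{curl}y-\nabla^\perp\rho\cdot\mathcal P_\rho y .$$

The div–curl estimate, first in $L^{4/3}$ and then in $L^2$, and Ladyzhenskaya's inequality give

$$\|\mathcal P_\rho y\|_2\lesssim\|y\|_2,\qquad\|\mathcal P_\rho y\|_{H^1}\lesssim\|y\|_{H^1}+\|\nabla\phi\|_4^2\|y\|_2.\tag{3.14}$$

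By (3.10) and interpolation, $\mathcal P_\rho$ is bounded on $\mathbb U$.

Let the superscript $\varepsilon$ denote convolution in time with a mollifier $j_\varepsilon$ supported in $(0,\varepsilon)$. The commutator

$$\partial_t(\rho v)^\varepsilon-\rho\,\partial_tv^\varepsilon=\int j_\varepsilon'(s)\big(\rho(t-s)-\rho(t)\big)v(t-s)\,ds$$

converges to $\partial_t\rho\,v$ in $\mathbb U'$. Indeed, this is clear for smooth $\rho$ and $v$, and (3.13) bounds it uniformly by $\|\partial_t\rho\|_{L^3H^{-1/3}}\|v\|_{\mathbb U}$. Hence $\partial_tv^\varepsilon$ converges in $\mathbb U'$, with limit

$$\langle\partial_tv,y\rangle=\mathcal L(\mathcal P_\rho y).\tag{3.15}$$

The product rule for the mollified functions shows that $v^\varepsilon$ is Cauchy in $C(L^2)$, so $v\in C((0,T];\mathbf H)$. It also gives

$$\frac d{dt}\int_\Omega\rho|u|^2=2\langle\partial_tu,\rho u\rangle+\langle\partial_t\rho,|u|^2\rangle\tag{3.16}$$

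whenever $u$ is a linear combination of such velocities and of fixed elements of $\mathbf V$.

**Step 4: Conclusion.** By Lemma A.1(c), $E(\phi(t))\to E(\phi_0)$ as $t\to0$. Then (3.3) and weak continuity imply $v(t)\to v_0$ in $L^2$. Taking $u=v$ in (3.16) and adding the chain rule for $E$ gives the energy equality.

For two solutions, put $z=\mathcal P_{\rho_2}(\tilde\rho w)$. By (3.15), $\langle\partial_tw,\rho_1w\rangle=\mathcal L_1(w)-\mathcal L_2(w)-\mathcal L_2(z)$. Hence

$$
\begin{aligned}
\frac12\frac d{dt}\int_\Omega\rho_1|w|^2+\mathfrak d_{\phi_1}(w,w)={}&-(\mathcal B_1-\mathcal B_2)(v_2,w)-(\mathfrak d_{\phi_1}-\mathfrak d_{\phi_2})(v_2,w)\\
&-(\phi_1w,\nabla\tilde\mu)-(\tilde\phi w,\nabla\mu_2)-\mathcal L_2(z).
\end{aligned}\tag{3.17}
$$

We show that each term on the right has $L^1(I)$ norm $o(1)W^2$.

By (3.11), $\|\tilde\phi\|_{\mathcal M}\lesssim t^{1/3}W$ and $\|\tilde\mu\|_{L^2V}\lesssim(T')^{1/6}W$. This settles the second, third and fourth terms. Together with (3.9) and (A4), estimate (3.11) also gives

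$$\|\partial_t\tilde\rho\|_{L^3H^{-1/3}}+\|\tilde{\mathbf b}\|_{L^3L^6}\lesssim W .$$

As in (3.13), the first term is therefore bounded by $CW^2\|v_2\|_{\mathbb U(I)}=o(1)W^2$.

For the last term, (3.11) gives $\|\nabla\tilde\rho\|_4\lesssim t^{1/3}W(t^{-1/8}+\|\nabla\phi_2\|_4)$. By (3.14), $\hat z=t^{-1/3}z$ satisfies $\|\hat z\|_2\lesssim W^2$ and

$$\|\hat z\|_{H^1}\lesssim W\Big(\|w\|_{H^1}+(t^{-1/8}+\|\nabla\phi_2\|_4)\|w\|_4+\|\nabla\phi_2\|_4^2\|w\|_2\Big).$$

Since $\phi_2\in L^4V_2$, both $t^{-1/8}$ and $\|\nabla\phi_2\|_4$ lie in $L^4(I)$. Thus $\|\hat z\|_I\lesssim W^2$, and

$$\int_I|\mathcal L_2(z)|\lesssim\big(\|t^{1/3}P_2\|_{L^3(I)}+(T')^{1/3}\big)W^2=o(1)W^2 .$$

Integrate (3.17) from $\varepsilon$ and let $\varepsilon\to0$. We obtain $W^2\le o(1)W^2$, so $w=0$ for small $T'$, and then $\tilde\phi=\tilde\mu=0$ by (3.11). This argument used (3.3) only for the strong continuity of $v_i$ at the starting time. It can therefore be restarted at the last time of agreement, which must be $T$. ∎

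#### Proof of Theorem 3.4

We use the quantities $\mathbf p,\mathsf q,D,y$ of Lemma A.2. The exponent $\alpha>0$ may decrease from line to line.

**Step 1: Separation at a fixed time.** We claim that (2.2) and $\|\mu\|_V\le M$ imply $\|\phi\|_\infty\le1-\delta(M)$ with $\delta(M)>0$.

Choose $l<1$ so that $\beta G'\ge\|\mu\|_{L^\infty(\Gamma)}+1$ on $[l,1)$, and put $N=\inf_{[l,1)}F'-1$. Let $q=A^{-1}((\mu-N)_+,0)\ge0$ and $\eta=(\phi-l-q)_+$. Then (2.2) gives $\|\eta\|_V^2=\langle A(\phi-l-q),\eta\rangle\le0$. By (P1) and the Trudinger–Moser inequality,

$$\phi\le l+C\|(\mu-N)_+\|_2\le l+C_Me^{-c_MN^2}.$$

By (A5), the right side is at most $(1+l)/2$ when $l$ is close to $1$. The lower bound is symmetric. In particular, $\|\phi(t)\|_\infty<1$ for a.e. $t$.

**Step 2: Continuity of the phase field.** At such times we may test (2.2) with $F_0'(\phi)$. By (A5), $F_0'G_0'\ge c|F_0'|^2-C$, so $\|F'(\phi)\|_2\lesssim D^{1/2}$. Regularity for the Dirichlet problem then gives $\|\phi\|_{H^{4/3}}\lesssim D^{1/2}$.

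Fix $\tau>0$ and apply (A.5) with a fixed $R$. For $t\ge\tau$, the increments $\phi(s_j)-\phi(s_{j+1})$ are $O(r_j^{\alpha/2})$ in $H^1$ and $O(r_j^{-1/2})$ in $H^{4/3}$. They are therefore summable in $H^{1+\varepsilon_0}$ for some $\varepsilon_0\in(0,\frac13)$.

Given $t'<t$ with $r=t-t'$ small, choose $s\in(t'-2r,t'-r)$ with $rD(s)\lesssim r^\alpha$. Apply (A.4) to $(s,t)$ and to $(s,t')$. Altogether,

$$\phi\in L^\infty(\tau,T;H^{1+\varepsilon_0})\cap C^\alpha([\tau,T];V\cap L^\infty).\tag{3.18}$$

Suppose next that $\|\phi_0\|_\infty<1$. Since $\phi\in C([0,T];V)$ and $\Gamma$ is a curve, $|\phi|\le l<1$ on $\Gamma$ for small times. Put $\Xi(s)=F_0'(s)-F_0'(\max\{-l,\min\{s,l\}\})$. Then (2.2) takes the form $A\phi+(\Xi(\phi),0)=\mu+q$ with $q$ uniformly bounded.

The function $\Xi$ is nondecreasing and $\Xi(\phi)$ vanishes on $\Gamma$, so $(A\phi,\Xi(\phi))\ge0$. Testing with $A\phi$ gives $\|\phi\|_{V_2}^2\lesssim D^{1/2}$. By Lemma A.2(c), $\phi$ stays separated for a short time.

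**Step 3: Reduction to a bound for $D$.** We shall prove:

$$\text{if }\|\phi(t_*)\|_\infty<1,\ \text{ then }\ \sup_{[t_*,T]}\|\phi\|_\infty<1.\tag{3.19}$$

On an interval of separation, $F$ and $G$ may be replaced by regular potentials. Hence (3.19), Step 1 and the proof of Theorem 3.3 give (a)–(c).

Translate $t_*$ to $0$, and let $T^*$ be the supremum of all $t$ with $\sup_{[0,t]}\|\phi\|_\infty<1$. By Step 2, $T^*>0$. By Step 1 and (3.18), it suffices to bound $D$ on $(T^*/2,T^*)$.

Fix $t_1\in[T^*/2,T^*)$. From now on all times lie in $[T^*/8,t_1]$, where (3.10), (3.15) and (3.16) are available. Constants and $o(1)$ terms are independent of $t_1$ unless stated otherwise.

**Step 4: A decay estimate for the velocity.** Fix $t$. For a.e. $r>0$, put $s=t-r$, $\bar v=v(s)$, $w=v-\bar v$ and $\mathfrak d=\mathfrak d_{\phi(t)}$. Define

$$z(r)=\int_s^t\mathfrak d(v,v),\qquad u(r)=r^{-1/6}\int_s^t\|v\|_{H^{5/6}}^2,\qquad W(r)=\|w\|_{(s,t)}.$$

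Then $z'(r)=\mathfrak d(\bar v,\bar v)$. Since $\rho$ is affine, $\partial_t\rho+\operatorname{div}\mathbf b=0$, and Green's formula gives

$$\mathcal B(\bar v,w)=\mathcal D(\rho v+\mathbf J,w),\qquad\mathcal D(\mathbf j,w):=\int_\Omega(\mathbf j\cdot\nabla)\bar v\cdot w-\tfrac12\int_\Gamma(\mathbf j\cdot n)\bar v\cdot w .$$

Let $\mathbf J=\mathbf J_1+\mathbf J_2$ be any splitting with $\mathbf J_1\in L^3H^{2/3}$, and set

$$\mathcal E(r)=r^{1/2}y(r)+\sup_{s<t'\le t}\Big|\int_s^{t'}\mathcal D(\mathbf J_2,w)\Big|.$$

By (3.15) and (3.16), for $s<t'\le t$,

$$
\begin{aligned}
&\int_\Omega\rho|w|^2(t')+\int_s^{t'}\big(\mathfrak d(v,v)+\mathfrak d(w,w)\big)\\
&\qquad=(t'-s)z'+2\int_s^{t'}\big((\mathfrak d-\mathfrak d_\phi)(v,w)-\mathcal B(\bar v,w)-(\phi w,\nabla\mu)\big).
\end{aligned}
$$

We estimate the last integral as $r\to0$.

- By (3.18), the first term contributes $o(1)z^{1/2}W$.
- The third term contributes at most $Cy^{1/2}r^{1/4}W$.
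- The flux $\rho v+\mathbf J_1$ contributes $o(1)\big((rz')^{1/2}+r^{5/12}\|\bar v\|_{H^{5/6}}\big)W$. Here we use Hölder's inequality with exponents $(6,2,3)$ in $\Omega$ and $(3,6,2)$ on $\Gamma$.

Also, by (P4), $\big|r^{5/12}\|\bar v\|_{H^{5/6}}-u^{1/2}\big|\lesssim W$, while $ru'=r^{5/6}\|\bar v\|_{H^{5/6}}^2-u/6$. Thus, for every $\varepsilon>0$ and all small $r$,

$$z\le(1+\varepsilon)rz'+\varepsilon u+C_\varepsilon\mathcal E,\qquad W^2\le C(rz'+\varepsilon u)+C_\varepsilon\mathcal E,\qquad ru'\ge0.83\,u-CW^2 .$$

Choose first $\kappa>0$ small and then $\varepsilon\ll\kappa$. The function $Z=z+\kappa u$ satisfies

$$rZ'\ge0.825\,Z+c(W^2+rz')-C\mathcal E\qquad(r\le r_0).\tag{3.20}$$

The radius $r_0$ depends on the splitting only through the modulus of integrability of $\|\mathbf J_1\|_{H^{2/3}}^3$.

Fix $\vartheta=0.41$ and define the subadditive quantity

$$N(s,t)=\|v(t)-v(s)\|_2+\|v\|_{L^2(s,t;H^1)}.$$

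Suppose that $R\le r_0$, that $\eta$ is small, and that

$$\mathcal E(r)\le\eta\big((r/R)^{2\vartheta}+rz'\big)\qquad(r\le R).\tag{3.21}$$

Since $2\vartheta<0.825$, integration of (3.20) gives $Z(r)\lesssim(Z(R)+\eta)(r/R)^{2\vartheta}$. It gives the same bound for the mean of $W^2$ over $(r,2r)$ when $r\le R/2$. As $\|v(t)-v(t-r)\|_2\le2W(r')$ for $r'\ge r$, we conclude that

$$N(t-r,t)\lesssim(Z(R)+\eta)^{1/2}(r/R)^\vartheta\qquad(r\le R/2).\tag{3.22}$$

Note that $Z(R)\lesssim z(R)+z(R)^{5/6}\to0$ as $R\to0$, uniformly in $t$.

Consider the statement

$$N(s,t)\le\big((t-s)/R\big)^\vartheta\quad\text{whenever }T^*/4\le s<t\le t_1\text{ and }t-s\le R.\tag{H$_R$}$$

Take $\mathbf J_2=0$. By (3.10), $\mathcal E\le C(t_1)r^{5/6}$, so (3.22) proves (H$_R$) for some $R>0$ depending on $t_1$. In Steps 5–7 we show that (H$_R$) implies (H$_{2R}$) for $R\le R_0$, with $R_0$ independent of $t_1$. From now on we assume (H$_R$), write $\varrho=r/R\le1$, and let $o(1)$ refer to $R\to0$.

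**Step 5: A bound for $D$.** We have $\|\cdot\|_H^2\lesssim\|\cdot\|_2\|\cdot\|_{H^1}$ on $H^1$. So the root mean square oscillation of $v$ in $H$, over an interval of length $r$, is at most $Cr^{-1/4}\varrho^\vartheta$. Campanato's theorem gives

$$\|v(t)-v(t-r)\|_H\lesssim R^{-1/4}\varrho^{\vartheta-1/4}.\tag{3.23}$$

Since $v\in L^4(0,T;H)$, the mean of $\|v\|_H$ over an interval of length $r$ is $o(r^{-1/4})$, uniformly in the interval. Take $r=\delta R$, where $\delta\to0$ sufficiently slowly as $R\to0$. Then (3.23) shows that $\|v\|_H=o(R^{-1/4})$ on $[T^*/4,t_1]$.

For $t\ge T^*/4+R$ and $s=t-r$, put

$$S(r)^2=\frac1r\int_s^t\mathsf q^2,\qquad\pi(r)^2=\frac1r\int_s^t\|\mathbf p-\mathbf p(s)\|_H^2 .$$

By (A.3) and (3.18), $S\le\mathsf q(s)+C\pi+Cr^\alpha S$. Hence, wherever $S>0$,

$$rS'=\frac{\mathsf q(s)^2-S^2}{2S}\ge\mathsf q(s)-S\ge-C\pi-Cr^\alpha S .$$

Integrating from a fixed radius $r_1$, we get $\limsup_{r\to0}S(r)\lesssim1+\int_0^{r_1}\pi\,dr/r$.

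The dyadic interval $(r,2r)$ contributes $o(r^{-1/4})$ to this integral, so the range $r\ge\delta R$ contributes $o((\delta R)^{-1/4})$. For $r\le\delta R$, (3.18) and (3.23) give $\pi\lesssim R^{-1/4}(\varrho^{\vartheta-1/4}+r^\alpha)$. Lebesgue's differentiation theorem therefore yields

$$\Lambda:=\operatorname*{ess\,sup}_{(T^*/4+R,\,t_1)}D^{1/2}=o(R^{-1/4}).\tag{3.24}$$

**Step 6: Time increments.** Let $t\ge T^*/3$, $s=t-r$ and $0<h\le r\le R$. Write $\delta^-_h\phi(t')=\phi(t')-\phi(t'-h)$, and let $\operatorname{av}$ denote the root mean square over $t'\in(s,t)$. By (3.24) and Lemma A.1,

$$\|\delta_h^-\phi\|_{V'}\lesssim\Lambda h,\qquad\|\delta_h^-\phi\|_V\lesssim\Lambda h^{1/2}\lesssim R^{1/4}(h/R)^{1/2}.\tag{3.25}$$

Put $\varepsilon=\varepsilon_0/20$. Interpolating between $H^1$ and $H^{1+\varepsilon_0}$, we obtain

$$h^{-\varepsilon/4}\Big(\|\delta_h^-\phi\|_{H^{1+\varepsilon}}+\|\delta_h^-m_\Omega(\phi)\|_{H^{1+\varepsilon}}+\|\delta_h^-m_\Gamma(\phi)\|_{H^{1+\varepsilon}}\Big)\lesssim(h/R)^{1/3}.\tag{3.26}$$

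Let $\mathsf n(\cdot)=\|\cdot\|_2+r^{1/4}\|\cdot\|_H$. From (H$_R$), (3.23) and the trace inequality,

$$\sup_{(s,t)}\mathsf n(w)\lesssim\varrho^\vartheta,\qquad\operatorname{av}\mathsf n(\delta_h^-v)\lesssim\varrho^\vartheta(h/r)^{\vartheta/2}.\tag{3.27}$$

In particular, $\operatorname{av}\|\delta_h^-\mathbf p\|_H\lesssim R^{-1/4}(h/r)^{\vartheta/2}$.

The second bound in (3.25) improves on average. Indeed, (A.3) on $(t'-h,t')$, Young's inequality and (3.26) give

$$\tfrac14\|\delta_h^-\phi(t')\|_V^2\le\tfrac12\Big(h\,\mathsf q(t'-h)^2-\int_{t'-h}^{t'}\mathsf q^2\Big)+Ch\Lambda^2(h/R)^{1/3}+C\Lambda\int_{t'-h}^{t'}\|\mathbf p-\mathbf p(t'-h)\|_H .$$

When we integrate over $t'\in(s,t)$, the bracket telescopes and contributes at most $h^2\Lambda^2$. Therefore

$$\big(\operatorname{av}\|\delta_h^-\phi\|_V\big)^2\lesssim h\Lambda R^{-1/4}(h/r)^{\vartheta/2}.\tag{3.28}$$

**Step 7: Closing the induction.** For functionals $\zeta$ that vanish on constants, define $\mathbf J_t[\zeta]=\rho'm_\Omega(\phi(t))\nabla B_{\phi(t)}^{-1}\zeta$. By (2.1), $\mathbf J=\mathbf J_1+\mathbf J_2$, where

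$$\mathbf J_1=-\mathbf J_t[f(\phi,v)],\qquad\mathbf J_2=\mathbf J_t[\partial_t\phi].$$

Lemma B.1 and (3.1) give $\|\mathbf J_1\|_{H^{2/3}}\lesssim\|v\|_{H^{2/3}}$. So Step 4 applies with $r_0$ independent of $t_1$, and it remains to verify (3.21).

By (3.18), Lemma B.1 also applies with exponent $1+\varepsilon$. It gives $\|\mathbf J_t[\zeta]\|_{H^{1+\varepsilon}}\lesssim\|\zeta\|_{V_\varepsilon}$, with Lipschitz dependence on the mobilities in $H^{1+\varepsilon}$. Interpolation with $\|\mathbf J_t[\zeta]\|_2\lesssim\|\zeta\|_{V'}$ yields

$$\|\mathbf J_t[\zeta]\|_\infty\lesssim\|\zeta\|_{V'}^{1/2}\|\zeta\|_V^{1/2}.$$

For $\zeta=\delta_h^-\phi(t')$, (3.25) gives $\|\zeta\|_{V_\varepsilon}\lesssim\Lambda h^{3/4-\varepsilon/4}$. Using (3.24)–(3.26) and (3.28), we find

$$
\begin{aligned}
\sup_{t''}\|\mathbf J_{t''}[\zeta]\|_\infty&\le o(1)R^{-1/4}h^{3/4},\\
\operatorname{av}\,\sup_{t''}\|\mathbf J_{t''}[\zeta]\|_\infty&\le o(1)R^{-1/4}h^{3/4}(h/r)^{\vartheta/8},\\
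\|\mathbf J_{t'+h}[\zeta]-\mathbf J_{t'}[\zeta]\|_\infty&\le o(1)R^{-1/4}h^{3/4}(h/r)^{1/3},
\end{aligned}\tag{3.29}
$$

the last one for $t'+h\le t$. Since $\|\bar v\|_H\lesssim R^{-1/4}$, we also have

$$|\mathcal D(\mathbf j,w)|\lesssim r^{-1/2}K\,\|\mathbf j\|_\infty\,\mathsf n(w),\qquad K=(rz')^{1/2}+\varrho^{1/4}.$$

Fix $\hat t\in(s,t]$. Put $\mathcal G_{t'}[\zeta]=\mathcal D(\mathbf J_{t'}[\zeta],w(t'))$ for $t'\in(s,\hat t)$, and $\mathcal G_{t'}=0$ otherwise. Define

$$T_h=\frac1h\int\mathcal G_{t'}[\delta_h^-\phi(t')]\,dt'.$$

Since $\partial_t\phi\in L^3X$, we have $T_h\to\int_s^{\hat t}\mathcal D(\mathbf J_2,w)$ as $h\to0$. A change of variables gives

$$T_h-T_{2h}=\frac1{2h}\int(\mathcal G_{t'}-\mathcal G_{t'+h})[\delta_h^-\phi(t')]\,dt'.$$

This integral has three parts. The first comes from the set, of measure at most $2h$, where just one of $t'$ and $t'+h$ lies in $(s,\hat t)$. The second comes from the increment of $w$, and the third from the increment of $\mathbf J_{t'}$. By (3.27) and the three lines of (3.29), respectively,

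$$|T_h-T_{2h}|\le o(1)K\varrho^{1/4+\vartheta}\Big((h/r)^{3/4}+(h/r)^{5\vartheta/8-1/4}+(h/r)^{1/12}\Big).$$

All three exponents are positive, because $\vartheta>\frac25$. Also $|T_r|\le o(1)K\varrho^{1/4+\vartheta}$. Summing over $h=2^{-j}r$, and adding $r^{1/2}y\le\Lambda^2r^{3/2}$, we obtain

$$\mathcal E(r)\le o(1)\big(K\varrho^{1/4+\vartheta}+\varrho^{3/2}\big)\le o(1)\big(rz'+\varrho^{2\vartheta}\big).$$

This is (3.21) with $\eta=o(1)$. By (3.22) and subadditivity, $N(t-r,t)\le o(1)(r/R)^\vartheta$ for $r\le2R$ and $t\in[T^*/2,t_1]$. For $t\le T^*/2$, Step 4 with $t_1=T^*/2$ gives $N(t-r,t)\le Cr^\vartheta$ with a fixed constant. Hence (H$_{2R}$) holds whenever $R\le R_0$.

By induction, (H$_{R_0}$) holds for every $t_1$. Then (3.24) bounds $D$ on $(T^*/2,T^*)$, which proves (3.19). ∎

## Appendix A. Consequences of convexity

**Lemma A.1.** *Let $\phi\in L^\infty V\cap H^1(0,T;V')$ and $\mu\in L^2V$ satisfy (2.2). Suppose that $\bar\phi$ is constant, and that $|\bar\phi|<1$ in the singular case.*

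(a) *For a.e. $t$ and all $\eta$ in a bounded subset of $V$,*

$$E(\eta)\ge E(\phi)+(\mu,\eta-\phi)+\tfrac14\|\eta-\phi\|_V^2-C\|\eta-\phi\|_{V'}^2.\tag{A.1}$$

(b) $\|\mu\|_V\lesssim1+\|\nabla\mu\|_H$ *and* $\|\delta_h\phi\|_{L^2H}\lesssim h^{3/4}$.

(c) $\phi\in C([0,T];V)$, *and $E(\phi)$ is absolutely continuous with derivative $\langle\partial_t\phi,\mu\rangle$.*

*Parts (a) and (b) also hold for the Galerkin solutions, with $\eta$ in the Galerkin space. Their constants are uniform under Moreau–Yosida approximation.*

*Proof.* For regular potentials, the second variation of the potential energy in a direction $u$ is at least $-C\|u\|_p^2-C\|u\|_{L^q(\Gamma)}^2$ on bounded subsets of $V$. For singular potentials and their approximations, semiconvexity gives the same bound with $p=q=2$. These embeddings of $V$ are compact. By Ehrling's lemma, $E-\frac14\|\cdot\|_V^2+C\|\cdot\|_{V'}^2$ is convex on a given ball of $V$. This proves (a).

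In the regular case, testing (2.2) with $1$ bounds $\bar\mu$. In the singular case, we first test with $\phi-\bar\phi$ and use $F_0'(s)(s-\bar\phi)\ge c|F_0'(s)|-C$, together with the same inequality for $G_0$ (cf. [17]). This gives

$$\|F_0'(\phi)\|_1+\|G_0'(\phi)\|_{L^1(\Gamma)}\lesssim1+\|\nabla\mu\|_H,\tag{A.2}$$

and testing with $1$ bounds $\bar\mu$. Adding two copies of (A.1) yields

$$\tfrac12\|\delta_h\phi\|_V^2\le\|\delta_h\mu\|_V\|\delta_h\phi\|_{V'}+C\|\delta_h\phi\|_{V'}^2 .$$

So $\|\delta_h\phi\|_{L^2V}\lesssim h^{1/2}$. Interpolation with $\|\delta_h\phi\|_{L^2V'}\lesssim h$ proves (b).

For (c) we use [5, Lemme 3.3]. If $\mathcal F$ is proper, convex and lower semicontinuous on a Hilbert space, $u$ is of class $H^1$ in time, and $g(t)\in\partial\mathcal F(u(t))$ is square integrable, then $\mathcal F(u)$ is absolutely continuous with derivative $(g,u')$. We apply this in $V'$ to $E+C\|\cdot\|_{V'}^2$, extended by $+\infty$ outside a closed ball of $V$. Finally, $\phi$ is weakly continuous in $V$ and the potential energies are continuous along it. Hence $a(\phi,\phi)$ is continuous, and so is $\phi$ in $V$. ∎

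For a weak solution in $d=2$, put

$$\mathbf p=\frac{\phi v}{m(\phi)},\qquad\mathbf q=\nabla\mu-\mathbf p,\qquad\mathsf q^2=(m\mathbf q,\mathbf q),\qquad D=1+\mathsf q^2+\|\mathbf p\|_H^2 .$$

Then $\langle\partial_t\phi,\zeta\rangle=-(m\mathbf q,\nabla\zeta)$ and $\|\mu\|_V^2+\|\partial_t\phi\|_{V'}^2\lesssim D$. Moreover, $D\in L^1(0,T)$ and $\|\mathbf p\|_H\in L^4(0,T)$. Set $y(r)=\int_{t-r}^tD$ and $\omega(R)=R^{1/2}+\sup_{|I|\le R}\int_ID$, so that $\omega(R)\to0$ as $R\to0$.

**Lemma A.2.** (a) *For a.e. $s$ and all $t>s$,*

$$\int_s^t\mathsf q^2+\tfrac14\|\phi(t)-\phi(s)\|_V^2\le\int_s^t\big(m\mathbf q,\ \mathbf q(s)+\mathbf p(s)-\mathbf p\big)+C(t-s)\int_s^t\mathsf q^2.\tag{A.3}$$

*In particular, if $r=t-s$ is small,*

$$y(r)+\|\phi(t)-\phi(s)\|_V^2\lesssim rD(s)+r^{1/2}.\tag{A.4}$$

(b) *There is $\alpha>0$ with the following property. For small $R\le t$ and $r_j=2^{-j}R$, there are times $s_j\in(t-r_j,t-r_j/2)$ such that*

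$$y(r_j)+r_jD(s_j)+\|\phi(t)-\phi(s_j)\|_V^2+r_j^{-1}\|\phi(t)-\phi(s_j)\|_{V'}^2\lesssim2^{-\alpha j}\omega(R).\tag{A.5}$$

(c) *Suppose that $\|\phi\|_{V_2}^4\lesssim D$ on an interval starting at $t_0$, as is always true for regular potentials. Then for each $K>1$, the oscillation of $\phi$ in $L^\infty$ over $[t_0+R,t_0+KR]$ is at most $C_K\omega(R)^{1/4}$. Moreover, $\limsup_{t\downarrow t_0}\|\phi(t)\|_\infty\le\|\phi(t_0)\|_\infty$.*

*Proof.* The chain rule gives $\int_s^t\mathsf q^2=E(\phi(s))-E(\phi(t))-\int_s^t(m\mathbf q,\mathbf p)$. Apply (A.1) at time $s$ with $\eta=\phi(t)$, and use $(\mu(s),\phi(s)-\phi(t))=\int_s^t(m\mathbf q,\nabla\mu(s))$. This proves (A.3), and (A.4) follows from Young's inequality.

Since $D(s)=y'(r)$, inequality (A.4) gives $\alpha y\le ry'+r^{1/2}$ for some $\alpha\in(0,\frac14]$. Integration yields $y(r)\lesssim(r/R)^\alpha\omega(R)$. Choosing $s_j$ with $r_jD(s_j)\le2y(r_j)$ proves (b).

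For regular potentials, $\|\phi\|_{V_2}^2\lesssim1+\|\mu\|_H^2\lesssim1+\|\mu\|_V$, because $\mu$ is bounded in $V'$. Under the hypothesis of (c), Agmon's inequality $\|u\|_\infty^4\lesssim\|u\|_{V'}\|u\|_V\|u\|_{V_2}^2$ and (A.5) give

$$\|\phi(s_j)-\phi(s_{j+1})\|_\infty^4\lesssim2^{-\alpha j}\omega(R).$$

Summing, $\|\phi(t)-\phi(s_0)\|_\infty\lesssim\omega(R)^{1/4}$. The same inequality compares the values $\phi(s_0)$ belonging to two times in $[t_0+R,t_0+KR]$. This proves the oscillation bound.

Finally, let $t=t_0+R$ and $\varphi=(1+R^{1/2}A)^{-1}\phi(t_0)$. The maximum principle gives $\|\varphi\|_\infty\le\|\phi(t_0)\|_\infty$. Also $\|\varphi-\phi(s_0)\|_H=o(R^{1/4})$ and $\|\varphi-\phi(s_0)\|_{V_2}\lesssim R^{-1/4}$. Hence $\|\varphi-\phi(s_0)\|_\infty\to0$. ∎

## Appendix B. Maximal regularity for the bulk-surface operator

Throughout, $d=2$ and (A4) holds.

**Lemma B.1.** *Let $s=\frac23$, with $\varphi$ in a compact subset of $V$. Alternatively, let $1<s<\frac32$, with $m_\Omega(\varphi)$ and $m_\Gamma(\varphi)$ in a compact subset of $H^s$. Then*

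$$B_\varphi+1:\ H^{1+s}\to X_s:=H^{s-1}\times H^{s-3/2}(\Gamma)$$

*is an isomorphism, with uniform bounds. It depends Lipschitz continuously on the mobilities, in the norm of $\mathcal M$ or of $H^s$ respectively. The same holds for $B_\varphi$ modulo constants, with values in the functionals that vanish on constants.*

*Proof.* The components of $B_\varphi\mu$ are

$$-\operatorname{div}(m_\Omega\nabla\mu)\qquad\text{and}\qquad-\beta^{-1}\operatorname{div}_\Gamma(m_\Gamma\nabla_\Gamma\mu)+\beta m_\Omega\partial_n\mu .$$

Boundedness and Lipschitz dependence follow from the multiplier properties. Let $\mu\in H^{1+s}$ and $\mathsf f=(B_\varphi+1)\mu$. Then $\|\mu\|_V\lesssim\|\mathsf f\|_{X_s}$. Integrating the second component along the curve $\Gamma$, and writing $\operatorname{div}(m_\Omega\nabla\mu)=m_\Omega\Delta\mu+\nabla m_\Omega\cdot\nabla\mu$, we get

$$\|\mu\|_{H^{s+1/2}(\Gamma)}+\|\Delta\mu\|_{H^{s-1}}\lesssim\|\mathsf f\|_{X_s}+\|\partial_n\mu\|_{L^2(\Gamma)}+\|\nabla m_\Omega\cdot\nabla\mu\|_{H^{s-1}}.$$

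The last two terms are at most $\varepsilon\|\mu\|_{H^{1+s}}+C_\varepsilon\|\mu\|_V$. For the product, split $\nabla m_\Omega$ by compactness into a smooth part and a part that is small in $L^2$, respectively in $H^{s-1}$. The estimate for the Dirichlet problem now gives $\|\mu\|_{H^{1+s}}\lesssim\|\mathsf f\|_{X_s}$.

The same bound holds for convex combinations with the mobilities $m_\Omega=1$, $m_\Gamma=\beta^2$, for which the operator is $A$. By (P1), the closed range of $A$ contains the dense subspace $V$. The method of continuity proves surjectivity. The statement on $B_\varphi$ follows from Poincaré's inequality. ∎

Let $\mathcal A_\varphi=(B_\varphi+1)A$. By Lemma B.1, its domain in $X$ is $\mathbb D=A^{-1}Y$, independently of $\varphi$.

**Lemma B.2.** *We have $V_{-1/3}\subset X\subset V_{-5/6}$. For $\operatorname{Re}z\ge0$, uniformly for $\varphi$ in a compact subset of $V$,*

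$$\|(z+\mathcal A_\varphi)^{-1}\|_{X\to X}\lesssim(1+|z|)^{-1}.$$

*Proof.* For $0<h\le1$, extend a function $\xi$ on $\Gamma$ constantly along normals, and cut it off at a distance of order $h$. The result $\mathsf E_h\xi$ satisfies

$$\|\mathsf E_h\xi\|_2+h\|\mathsf E_h\xi\|_{H^1}\lesssim h^{1/2}\big(\|\xi\|_{L^2(\Gamma)}+h\|\xi\|_{H^1(\Gamma)}\big).\tag{B.1}$$

Split $(\zeta,\xi)\in H^{1/3}\times H^{5/6}(\Gamma)$ as $(\mathsf E_1\xi,\xi)+(\zeta-\mathsf E_1\xi,0)$. By interpolation, the first summand lies in $V_{5/6}$. The second lies in $V_{1/3}$, because $H^{1/3}=[L^2,H^1_0]_{1/3}$. Duality gives $V_{-1/3}\subset X$ and

$$\|u\|_X\lesssim\|u\|_{V_{-5/6}}+\|u\|_{H^{-1/3}(\Omega)}.\tag{B.2}$$

The inclusion $X\subset V_{-5/6}$ is dual to (P1).

The operator $\mathcal A_\varphi$ is positive and self-adjoint on $V'$ for the inner product $\langle\cdot,(B_\varphi+1)^{-1}\cdot\rangle$, with domain $V_3$. Its fractional domains are therefore $V_{4\kappa-1}$, $0\le\kappa\le1$. The case $|z|\le1$ follows. For $h=|z|^{-1/4}\le1$, the spectral theorem gives

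$$\|(z+\mathcal A_\varphi)^{-1}\|_{V_s\to V_{s'}}\lesssim h^{4+s-s'}\qquad(-1\le s\le s'\le3).\tag{B.3}$$

Bulk data $(\mathsf f_\Omega,0)\in X$ belong to $V_{-1/3}$, so (B.3) settles them.

It remains to consider $u=(z+\mathcal A_\varphi)^{-1}(0,\mathsf f_\Gamma)$ with $\|\mathsf f_\Gamma\|_{H^{-5/6}(\Gamma)}=1$. By (B.3), $\|u\|_{V_s}\lesssim h^{19/6-s}$ for $-\frac56\le s\le3$. In view of (B.2), we must show that $\|u\|_{H^{-1/3}(\Omega)}\lesssim h^4$.

Put $\chi=Au$, $\hat u=\mathsf E_h(u|_\Gamma)$ and $\hat\chi=\mathsf E_h(\chi|_\Gamma)$. By (B.1),

$$\|\hat u\|_2+h\|\hat u\|_{H^1}+h^2\|\hat\chi\|_2+h^3\|\hat\chi\|_{H^1}\lesssim e:=h^{11/3}.$$

In $\Omega$ we have $zu-\operatorname{div}(m_\Omega\nabla\chi)+\chi=0$ and $\chi=u-\Delta u$. Let $\mathfrak b$ and $\mathfrak a$ be the sesquilinear forms on $H^1$ of these two elliptic operators. Testing the equations with $\chi-\hat\chi$ and $u-\hat u$, respectively, gives

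$$z\,\mathfrak a(u,u)+\mathfrak b(\chi,\chi)=z\,\mathfrak a(\hat u,u)+\mathfrak b(\chi,\hat\chi)+z(u,\hat\chi)_{L^2}-z(\hat u,\chi)_{L^2}.$$

Let $x_0,x_1,x_2,x_3$ denote $\|u\|_2$, $h\|u\|_{H^1}$, $h^2\|\chi\|_2$, $h^3\|\chi\|_{H^1}$, and let $x$ be their sum. Since $\operatorname{Re}z\ge0$, the identity gives $x_1^2+x_3^2\lesssim ex$. Exchanging the two test functions gives $x_0^2+x_2^2\lesssim ex+x_1x_3$. Hence $x\lesssim e$.

In particular, $\|u\|_2\lesssim h^{11/3}$, and the first equation gives $\|u\|_{H^{-1}}\lesssim h^4\|\chi\|_{H^1}\lesssim h^{14/3}$. Interpolation yields $\|u\|_{H^{-1/3}}\lesssim h^4$. ∎

For $I=(0,T')$ and $\varpi(t)=\min\{1,nt\}^{1/3}$, $n\in\mathbb N$, define

$$\mathcal N_\varpi(u,\chi)=\|\varpi\,\partial_tu\|_{L^3(I;X)}+\|\varpi\chi\|_{L^3(I;Y)}+\sup_{t\in I}\varpi(t)\,t^{-1/3}|u(t)|_t .$$

**Lemma B.3.** *Let $\phi$ be the phase field of a weak solution with regular potentials. There are $T_0\in(0,1]$ and $C$, independent of $n$ and of the choice of the time origin in $[0,T)$, with the following property. Let $T'\le T_0$, and let $u\in H^1(I;V')\cap L^2(I;V_3)$ satisfy $u(0)=0$ and $\partial_tu+\mathcal A_{\phi(t)}u=\mathsf f$. Then*

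$$\mathcal N_\varpi(u,Au)\le C\|\varpi\mathsf f\|_{L^3(I;X)}.$$

*Proof.* De Simon's theorem [6] states that a generator of a bounded analytic semigroup on a Hilbert space has maximal $L^p$-regularity for $1<p<\infty$. The constant depends only on $p$ and on the resolvent bound. By Lemma B.2, it applies uniformly to the frozen operators $\mathcal A_{\phi(t)}$ on $X$.

As in [18], the weight can be inserted. Conjugation by $\varpi$ changes the kernel of the maximal regularity operator by at most $C((t/s)^{1/3}-1)/(t-s)$, and this kernel is bounded on $L^3$ by Schur's test.

Take a partition of unity $\chi_j(t)=\chi(\varepsilon\log t-j)$ on $(0,\infty)$, with $\chi$ supported in $[-1,1]$. Then $|\chi_j'|\lesssim\varepsilon/t$, and each support has the form $[R,KR]$ with $K=e^{2/\varepsilon}$. By Lemmas A.1(c) and A.2(c), the oscillation of $\phi$ in $\mathcal M$ on these supports, intersected with $I$, is as small as we like if $T_0=T_0(\varepsilon)$ is small.

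By Lemma B.1 and a Neumann series, the nonautonomous problem on each support has a solution obeying the weighted estimate. Solutions in $H^1V'\cap L^2V_3$ are unique, as testing with $Au$ shows. The estimate thus applies to $\chi_ju$. Summing over $j$ gives

$$M:=\|\varpi\,\partial_tu\|_{L^3X}+\|\varpi Au\|_{L^3Y}\le C\|\varpi\mathsf f\|_{L^3X}+C\varepsilon\|\varpi t^{-1}u\|_{L^3X},$$

with $C$ independent of $\varepsilon$. The last norm is finite. Indeed,

$$t^{-2/3}\|u\|_X\lesssim\big(t^{-1}\|u\|_{V'}\big)^{2/3}\|u\|_V^{1/3},$$

and the right side is in $L^3$ by Hardy's inequality. So $M<\infty$. Since $\varpi(t)/\varpi(s)\le(t/s)^{1/3}$ for $s<t$, Hardy's inequality also gives $\|\varpi t^{-1}u\|_{L^3X}\le3M$. For small $\varepsilon$ we conclude that $M\lesssim\|\varpi\mathsf f\|_{L^3X}$.

It remains to bound $|u|_t$. We claim that for $U\in\mathbb D$,

$$\|U\|_{H^2}\lesssim\|AU\|_2+\|U\|_{H^{3/2}(\Gamma)}\lesssim\|U\|_X^{5/12}\|AU\|_Y^{7/12}.\tag{B.4}$$

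The first inequality is the Dirichlet estimate. For the bulk term, interpolate $AU=U-\Delta U$ between $H^{-7/3}$ and $H^{5/3}$. For the surface term, interpolate $V_{3/2}$ between $V_{-5/6}$ and $V_{19/6}$. Here we use $X\subset V_{-5/6}$ and its consequence $Y=A^{-1}X\subset V_{7/6}$.

The function $U=\varpi u$ vanishes at $0$, and its norm in $W^{1,3}(I;X)\cap L^3(I;\mathbb D)$ is at most $CM$. Hence $\|U(t)\|_X\lesssim t^{2/3}M$, and the trace theorem bounds $U(t)$ in $(X,\mathbb D)_{2/3,3}$ by $CM$. By (B.4) and reiteration, $\|U(t)\|_{H^2}\lesssim t^{1/12}M$. Interpolating with $H^{-1/3}$, we obtain

$$\|U(t)\|_{H^s}\lesssim t^{(7/3-s)/4}M\qquad(-\tfrac13\le s\le2).$$

The cases $s=\frac12$ and $s=\frac32$ give $|U(t)|_t\lesssim t^{1/3}M$. ∎
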